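\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\dl{\delta}
\def\lm{\lambda}
\def\Om{\Omega}
\def\bd{\partial}
\def\sm{\setminus}
\def\ovr{\overline}
\def\wtl{\widetilde}
\def\aC{\mathbb C}
\def\cS{\mathcal S}
\def\re{\operatorname{Re}}
\def\diam{\operatorname{diam}}

\begin{document}
\title{Harnack's inequality and the pluripotential boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a Harnack inequality for pluricomplex Green functions, uniform in the pole, on bounded pseudoconvex domains of finite type. It implies that every point of Poletsky's pluripotential boundary of such a domain is a continuous maximal plurisubharmonic function with exactly one boundary singularity.
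\par For strongly pseudoconvex domains and for domains defined by sums of squares we show that the pluripotential compactification is the Euclidean closure and that the Martin kernel is the pluricomplex Poisson kernel. On a real analytic domain of Kohn--Nirenberg type, by contrast, the Green function decays more slowly than the distance from the pole to the boundary and is not even quasi-symmetric.
\end{abstract}
\keywords{Pluricomplex Green function, Harnack's inequality, Martin boundary, pluricomplex Poisson kernel}
\subjclass[2020]{Primary: 32U35; secondary: 31C35, 32J05, 32T25}
\maketitle

\section{Introduction}
\par This paper compares the pluripotential compactification of a smooth domain $D\subset\aC^n$ with its Euclidean closure. The compactification was introduced by Poletsky \cite{P} as a biholomorphically invariant version of Martin's. Its boundary points are the $L^1_{loc}$ limits of normalized pluricomplex Green functions $g_D(\cdot,w)$ as the pole $w$ leaves $D$.
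\par Martin's theory \cite{M} rests on Harnack's inequality, which makes the normalized Green functions a normal family with harmonic limits. The inequality is false for general maximal plurisubharmonic functions, and in \cite{P} it is replaced by compactness in $L^1$. This left open whether the limits are maximal. They have been computed where complex geodesics are available: in the ball, the bidisk and strongly convex domains \cite{BPT,P}, and in convex domains of finite type \cite{ABF}. For strongly pseudoconvex domains Bracci, Saracco and Trapani \cite{BST} constructed a pluricomplex Poisson kernel $\Om_p$. They identified the pluripotential boundary under the assumption that $g_D$ is symmetric, which can fail \cite{BD}.
\par We show that Green functions do satisfy Harnack's inequality. On every smooth bounded pseudoconvex domain of finite type, and on a class of Lipschitz domains containing these,
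\[|g_D(z,w)|\le C\,|z-w|^{-A}\,|g_D(z_0,w)|\]
for all $z$ and $w$, and there is a matching H\"older estimate (Theorem \ref{T:h}). Earlier upper bounds, such as those of \cite{Ca} and \cite{DH}, involve powers of the distance $\dl(w)$ from the pole to the boundary. Ours is relative to the actual size of the function, which is in general unknown. The proof is a variant of Walsh's translation argument \cite{Wa} in which the pole stays fixed. It follows that all boundary functions are continuous and maximal, and that the compactification maps onto $\ovr D$ with connected fibers (Theorem \ref{T:pc}).
\par We then prove that this map is a homeomorphism for every strongly pseudoconvex domain with $C^2$ boundary and for every smooth bounded domain $\{\sum|f_j|^2<1\}$. In these cases $g_D(z,w)/\dl(w)\to\Om_p(z)$ as $w\to p$ (Theorem \ref{T:pk} and Corollary \ref{C:e}). No symmetry is assumed. Nor can one appeal to uniqueness for the Monge--Amp\`ere equation with a boundary singularity, since it fails already in the ball \cite{W}.
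\par The last section shows that $\dl(w)$ is not always the right normalization. On a real analytic pseudoconvex domain in $\aC^2$ we find poles $w$ tending to the boundary with $|g_D(z_0,w)|\ge c\,\dl(w)^\alpha$, $\alpha<1$, while $|g_D(w,z_0)|\le C\dl(w)$. We deduce that the formula of \cite{BST} expressing $\Om_p$ as a normal derivative is false without symmetry. We do not know whether the map onto $\ovr D$ is injective for every domain of finite type.

\section{Green functions}
\par Let $D\subset\aC^n$, $n\ge2$, be a bounded domain and let $\dl(z)$ be the distance from $z$ to $\bd D$. The letters $c$ and $C$ denote positive constants that may change from line to line. The Green function $g_D(\cdot,w)$ is the largest negative plurisubharmonic function $u$ on $D$ such that $u(z)-\log|z-w|$ is bounded above near $w$ (see \cite{K}). It decreases when $D$ increases. We write $v_w=-g_D(\cdot,w)$ and set $v_w=0$ outside $D$. On $D$ we have
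\begin{equation}\label{e:log}
0<v_w(z)\le\log\frac{\diam D}{|z-w|}.
\end{equation}

\begin{Lemma}\label{L:gl}
Let $G\subset D$ be open, let $w\in D\sm\bd G$, and let $u$ be a negative plurisubharmonic function on $G$ such that $\limsup_{z\to\xi}u(z)\le g_D(\xi,w)$ for all $\xi\in D\cap\bd G$. If $w\in G$, assume also that $u(z)-\log|z-w|$ is bounded above near $w$. Then $u\le g_D(\cdot,w)$ on $G$.
\end{Lemma}
\begin{proof}
The function equal to $\max\{u,g_D(\cdot,w)\}$ on $G$ and to $g_D(\cdot,w)$ on $D\sm G$ is a competitor in the definition of $g_D$.
\end{proof}

\par In particular, $g_D(\cdot,w)$ is maximal away from $w$. Locally uniform limits of maximal functions are maximal. If $k$ is continuous and maximal on $D$, $u$ is plurisubharmonic and $\limsup(u-k)\le0$ at every point of $\bd D$, then $u\le k$. We call this the comparison principle.

\begin{Lemma}\label{L:ch}
Let $D$ have Lipschitz boundary and let $z_0\in D$. There are constants $A_0,c>0$ such that if $v\ge0$ is superharmonic on $D$ and $v\ge1$ on a ball $B\subset D$ of radius $\varrho$, then $v(z_0)\ge c\varrho^{A_0}$.
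\end{Lemma}
\begin{proof}
If $B(z,4s)\subset D$ and $v\ge t$ on $B(z,s)$, then $v\ge c_nt$ on $B(z,3s)$ by the minimum principle in the shell. Since $\bd D$ is Lipschitz, $B$ is joined to $z_0$ by a chain of at most $C\log(2\diam D/\varrho)$ balls $B(z_j,s_j)$ with $B(z_j,4s_j)\subset D$ and $B(z_{j+1},s_{j+1})\subset B(z_j,3s_j)$.
\end{proof}

\par The next lemma is the Phragm\'en--Lindel\"of theorem \cite[Lemma 5.2]{BPT}, transferred by the conformal maps $1/\zeta-b$ and $1/\zeta-\zeta$.

\begin{Lemma}\label{L:pl}
Let $v\ge0$ be superharmonic on a planar domain $G$ and suppose that $\liminf_{t\to0+}t\,v(t)\ge a$. If $G=\{\re(1/\zeta)>b\}$, $b\ge0$, then $v\ge a(\re(1/\zeta)-b)$. If $G=\{\re\zeta>0,\ |\zeta|<1\}$, then $v\ge a\re(1/\zeta-\zeta)$.
\end{Lemma}

\par We call $D$ {\it H\"older regular} if $\bd D$ is Lipschitz and there are $0<\eta\le1$ and a continuous function $\psi$ on $D$ such that
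\[\psi(z)-|z|^2\ \text{ is plurisubharmonic and }\ -C\dl^\eta\le\psi<0.\]
Strongly pseudoconvex domains with $C^2$ boundary clearly have this property. The following theorem combines Catlin's construction of bounded plurisubharmonic functions with large Hessians \cite{C} with \cite[Theorem 2.1]{HK}.

\begin{Theorem}\label{T:ft}
A bounded pseudoconvex domain with $C^\infty$ boundary of finite D'Angelo type has a H\"older continuous defining function $\psi$ such that $\psi(z)-|z|^2$ is plurisubharmonic. In particular, it is H\"older regular.
\end{Theorem}

\par A compact real analytic boundary contains no germ of a complex curve and is of finite type (see \cite{DF} and \cite{DA}).

\section{Harnack's inequality}
\par We need two lemmas. The first bounds the Green function near the boundary by its size at a definite distance from the pole.

\begin{Lemma}\label{L:bd}
Let $D$ be H\"older regular, let $x,w\in D$ and $s=|x-w|>0$. Then
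\[v_w(x)\le C\,s^{-2}\dl(x)^\eta\sup\{v_w(y):\,|y-w|\ge s/2\}.\]
\end{Lemma}
\begin{proof}
Let $M$ be the supremum. The function $u(y)=4Ms^{-2}(\psi(y)-|y-x|^2)$ is negative and plurisubharmonic, and $u\le-M\le g_D(\cdot,w)$ on $D\cap\bd B(x,s/2)$. Lemma \ref{L:gl} with $G=D\cap B(x,s/2)$ gives $u(x)\le g_D(x,w)$.
\end{proof}

\par The second allows us to deform by maps that do not preserve $D$.

\begin{Lemma}\label{L:df}
Let $\phi:\aC^n\to\aC^n$ be holomorphic with $\phi(w)=w$, and suppose that $v_w\le\eps$ on the set $E=\{x\in D:\,\dl(x)\le|\phi(x)-x|\}$, where $\eps\ge0$. Then $v_w\circ\phi\ge v_w-\eps$ on $D$.
\end{Lemma}
\begin{proof}
On $E$ there is nothing to prove. The open set $G=D\sm E$ contains $w$, and $\phi(G)\subset D$. The function $u=g_D(\phi(\cdot),w)-\eps$ is plurisubharmonic on $G$, and $u(x)-\log|x-w|$ is bounded above near $w$. Moreover, $u<-\eps$ on $G$, while $g_D(\cdot,w)\ge-\eps$ on $D\cap\bd G\subset E$. So Lemma \ref{L:gl} applies.
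\end{proof}

\begin{Theorem}\label{T:h}
Let $D$ be H\"older regular and let $z_0\in D$. There are constants $A$ and $C$ such that for all $w\in D\sm\{z_0\}$ and all $z,z'\in\ovr D\sm\{w\}$
\begin{equation}\label{e:h1}
v_w(z)\le\frac{C\,v_w(z_0)}{|z-w|^A}
\end{equation}
and
\begin{equation}\label{e:h2}
|v_w(z)-v_w(z')|\le\frac{C\,v_w(z_0)\,|z-z'|^\eta}{\min\{|z-w|,|z'-w|\}^{A+3}}.
\end{equation}
\end{Theorem}
\begin{proof}
We may assume that $\diam D\le1$. Let $A=3A_0/\eta$, where $A_0$ comes from Lemma \ref{L:ch}. Fix $w$, write $v=v_w$ and put
\[K=\sup_{x\ne w}|x-w|^Av(x).\]
By (\ref{e:log}), $0<K<\infty$. The constants below do not depend on $w$. By Lemma \ref{L:bd}
\begin{equation}\label{e:bd}
v(x)\le CK\dl(x)^\eta|x-w|^{-A-2}.
\end{equation}
\par Choose an integer $N$ with $A+2\le N\eta\le A+3$. Given $z\in D$ with $r=|z-w|>0$ and $h\in\aC^n$, let
\[\phi(x)=x+r^{-2N}\langle x-w,z-w\rangle^Nh.\]
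Then $\phi(w)=w$, $\phi(z)=z+h$ and $|\phi(x)-x|\le|h|r^{-N}|x-w|^N$. If $\dl(x)\le|\phi(x)-x|$, then (\ref{e:bd}) gives
\[v(x)\le CK|h|^\eta r^{-N\eta}|x-w|^{N\eta-A-2}\le CK|h|^\eta r^{-A-3}.\]
Hence by Lemma \ref{L:df}
\begin{equation}\label{e:tr}
v(z+h)\ge v(z)-CK|h|^\eta|z-w|^{-A-3}.
\end{equation}
\par Now take $z$ with $r^Av(z)\ge K/2$. By (\ref{e:tr}) we have $v\ge Kr^{-A}/4$ on the ball of radius $cr^{3/\eta}$ centered at $z$. This ball lies in $D$ because $v$ is positive on it. By Lemma \ref{L:ch}
\[v(z_0)\ge c\,r^{3A_0/\eta}Kr^{-A}=cK.\]
This is (\ref{e:h1}). Substituting $K\le Cv(z_0)$ in (\ref{e:tr}), which is trivial for $z\notin D$, we get (\ref{e:h2}).
\end{proof}

\section{Pluripotential compactification}
\par We recall the construction of \cite{P}. There is a volume form on $D$, with associated $L^1$ norm $\|\cdot\|$, such that $u(z_0)\le-c\|u\|$ for all negative plurisubharmonic functions $u$, and such that the non-positive plurisubharmonic functions of norm at most $1$ form a compact set. The map $\Phi(w)=g_D(\cdot,w)/\|g_D(\cdot,w)\|$ is continuous and injective. The pluripotential compactification $\wtl D$ is the closure of $\Phi(D)$.

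\begin{Theorem}\label{T:pc}
Let $D$ be H\"older regular, for example smooth, bounded, pseudoconvex and of finite type. Let $z_0\in D$.
\begin{enumerate}
\item Every sequence $w_j\to p\in\bd D$ has a subsequence along which the functions $g_D(\cdot,w_j)/|g_D(z_0,w_j)|$ converge uniformly on compact subsets of $\ovr D\sm\{p\}$. The limit $k$ is a negative maximal plurisubharmonic function on $D$. It is locally H\"older continuous on $\ovr D\sm\{p\}$, vanishes on $\bd D\sm\{p\}$ and is unbounded near $p$.
\item The points of $\wtl D\sm\Phi(D)$ are exactly the functions $k/\|k\|$ obtained in this way.
\item The map $\Phi^{-1}$ extends to a continuous map $\pi$ of $\wtl D$ onto $\ovr D$ with connected fibers.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $k_j=g_D(\cdot,w_j)/|g_D(z_0,w_j)|$. By Theorem \ref{T:h} and the Arzel\`a--Ascoli theorem a subsequence converges as stated, and the limit $k$ is locally H\"older continuous and vanishes on $\bd D\sm\{p\}$. It is maximal as a locally uniform limit of maximal functions, and negative because $k\le0$ and $k(z_0)=-1$. If $k$ were bounded, the comparison principle would give $k\ge\eps\log(|z-p|/\diam D)$ for every $\eps>0$, and so $k\equiv0$. This proves (1).
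\par The norms $\|k_j\|$ are bounded because $k_j(z_0)=-1$. By compactness, $k_j\to k$ implies $\|k_j-k\|\to0$ and hence $\Phi(w_j)\to k/\|k\|$. This function is locally bounded in $D$, so it is not in $\Phi(D)$. Since $\Phi$ is continuous, (2) follows by passing to subsequences.
\par Thus every $u\in\wtl D$ is unbounded near exactly one point $\pi(u)\in\ovr D$, and $\Phi(w_j)\to u$ implies $w_j\to\pi(u)$. As $\Phi(D)$ is dense, $\pi$ is continuous, and it is onto by (1). A point $p\in\bd D$ has a decreasing basis of neighborhoods $U_i$ with $D\cap U_i$ connected. The fiber $\pi^{-1}(p)$ is the intersection of the closures of the sets $\Phi(D\cap U_i)$, so it is connected.
\end{proof}

\section{Pluricomplex Poisson kernels}
\par Suppose that $\bd D$ is of class $C^2$ near $p$, and let $\nu_q$ be the inner unit normal at $q$. Following \cite{BST}, let $\cS_p$ be the set of negative plurisubharmonic functions $u$ on $D$ such that
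\[\limsup_{t\to0+}t\,u(\gamma(t))\le-2\re\frac1{\langle\gamma'(0),\nu_p\rangle}\]
for every smooth curve $\gamma$ with $\gamma(0)=p$ and $\re\langle\gamma'(0),\nu_p\rangle>0$. The largest element of $\cS_p$, if there is one, is the {\it pluricomplex Poisson kernel} $\Om_p$.

\begin{Definition}
The point $p$ is {\rm well supported} if $\bd D$ is $C^2$ near $p$ and $p$ has a neighborhood $U_1$ with the following properties.
\begin{enumerate}
\item[(a)] For $q\in\bd D$ near $p$ there are holomorphic functions $h_q$ on $U_1$, depending continuously on $q$, such that $h_q(q)=0$, $dh_q(q)=\langle\cdot,\nu_q\rangle$ and $\re h_q>0$ on $D\cap U_1$.
\item[(b)] There are holomorphic coordinates $(z_1,z')$ on $U_1$, centered at $p$, with $z_1=h_p$, a holomorphic map $f(z')$ into $\aC^{n-1}$ with $f^{-1}(0)=\{0\}$, and a constant $b$, such that in $U_1$
\[\{\re z_1>b\sigma\}\subset D\subset\{\re z_1>\sigma/b\},\qquad\sigma=|z_1|^2+|f(z')|^2.\]
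\end{enumerate}
\end{Definition}

\par Shrinking $U_1$ and enlarging $b$, we may assume that $U_1=\{|z_1|<\eps\}\times U'$, that $f$ maps $U'$ properly onto the ball of radius $\eps$, and that $b>1/\eps$.

\begin{Lemma}\label{L:ws}
Suppose that near $p$ the domain has a defining function $\rho=\rho_0\circ\Lambda$, where $\Lambda$ is a holomorphic map into $\aC^N$, $p$ is isolated in $\Lambda^{-1}(\Lambda(p))$, and $\rho_0$ is $C^2$ and strictly plurisubharmonic. Then $p$ is well supported.
\end{Lemma}
\begin{proof}
Let $L_q$ be the Levi polynomial of $\rho_0$ at $\Lambda(q)$, composed with $\Lambda$. Near $p$, uniformly in $q$,
\[c|\Lambda-\Lambda(q)|^2\le\rho-2\re L_q\le C|\Lambda-\Lambda(q)|^2.\]
So $h_q=-2L_q/|\nabla\rho(q)|$ satisfies (a), and the inclusions in (b) hold with $|\Lambda-\Lambda(p)|^2$ in place of $\sigma$.
\par Complete $z_1=h_p$ to a coordinate system and let $f_0(z')=\Lambda(0,z')-\Lambda(p)$. Since $|z_1|\le C|\Lambda-\Lambda(p)|$ and $|\Lambda(z)-\Lambda(0,z')|\le C|z_1|$, the function $|\Lambda-\Lambda(p)|^2$ is comparable to $|z_1|^2+|f_0|^2$. The germ $f_0$ is finite, so its image is an analytic germ of dimension $n-1$. Choose a linear map $\ell:\aC^N\to\aC^{n-1}$ whose kernel meets the tangent cone of this image only at $0$. Then $f=\ell\circ f_0$ has modulus comparable to $|f_0|$.
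\end{proof}

\par At a well supported point we put $H=2\re(1/z_1)$. This is a positive pluriharmonic function on $D\cap U_1$.

\begin{Lemma}\label{L:ub}
If $p$ is well supported and $u\in\cS_p$, then $u\le-H+2b\sigma/|z_1|^2$ on $D\cap U_1$.
\end{Lemma}
\begin{proof}
The inequality is trivial where $\re z_1\le b\sigma$. The function
\[u_*(\zeta,\xi)=\max\{u(\zeta,z'):\,f(z')=\xi\}\]
is negative and plurisubharmonic on the ball $\{\re\zeta>b(|\zeta|^2+|\xi|^2)\}$. The line $\xi=\lm\zeta$ meets this ball over the disk $\{\re(1/\zeta)>b(1+|\lm|^2)\}$. By Lemma \ref{L:pl} it suffices to show that for each $\lm\in\aC^{n-1}$
\begin{equation}\label{e:ms}
\limsup_{t\to0+}t\,u_*(t,\lm t)\le-2.
\end{equation}
\par The germ at $0$ of the curve $\{f(z')=\lm z_1\}$ is a finite union of branches $\tau\mapsto(\tau^d,\gamma(\tau))$. Fix one of them and fix $0<\theta<1$. For $\tau^d=t>0$ consider the analytic disk
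\[\zeta\mapsto(\zeta,\gamma(\tau\zeta/t)),\qquad\re(1/\zeta)>\theta/t.\]
On it $|\zeta|<t/\theta$, $|\zeta|^2<(t/\theta)\re\zeta$ and $|f|=|\lm|\,t\,|\zeta/t|^d\le|\lm|\theta^{1-d}|\zeta|$. By (b) the disk lies in $D$ when $t$ is small. It is smooth at $\zeta=0$, so the definition of $\cS_p$ and Lemma \ref{L:pl} give $u(t,\gamma(\tau))\le-2(1-\theta)/t$. As $\theta$ is arbitrary, (\ref{e:ms}) follows.
\end{proof}

\begin{Theorem}\label{T:pk}
Let $D$ be H\"older regular and let $p\in\bd D$ be well supported. Then $\Om_p$ exists and
\[\lim_{w\to p}\frac{g_D(z,w)}{\dl(w)}=\Om_p(z)\]
uniformly on compact subsets of $\ovr D\sm\{p\}$. In particular, $\pi^{-1}(p)$ is a single point.
\end{Theorem}
\begin{proof}
Let $U$ be a ball centered at $p$ with $\ovr U\subset U_1$. By (b), $|z_1|$ is bounded below on $D\cap\ovr U$ outside any neighborhood of $p$. Let $w_j\to p$, $v_j=v_{w_j}$ and $\dl_j=\dl(w_j)$, and write $w_j=q_j+\dl_j\nu_{q_j}$ with $q_j\in\bd D$. Passing to a subsequence, we may assume that $-v_j/v_j(z_0)$ converges to a function $k$ as in Theorem \ref{T:pc}.
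\par We first find the size of $v_j$. The domain contains balls $B_j$ of a fixed radius $R$ tangent to $\bd D$ at $q_j$. Comparing with their explicit Green functions we get, on the limit ball,
\begin{equation}\label{e:in}
\liminf_{j\to\infty}\frac{v_j(z)}{\dl_j}\ge\frac{2\re\langle z-p,\nu_p\rangle-|z-p|^2/R}{|\langle z-p,\nu_p\rangle|^2}>0.
\end{equation}
Together with (\ref{e:h1}) this shows that $\dl_j/v_j(z_0)$ is bounded, so we may assume that it converges to some $a\ge0$.
\par Let $h_j=h_{q_j}$, $\omega_j=h_j(w_j)=\dl_j+O(\dl_j^2)$ and $M_j=\sup_{D\cap\bd U}v_j$. By (\ref{e:h1}), $M_j\le Cv_j(z_0)$. Lemma \ref{L:gl} with $G=D\cap U$ gives
\[v_j\le\log\left|\frac{h_j+\ovr\omega_j}{h_j-\omega_j}\right|+M_j\qquad\text{on }D\cap U.\]
Dividing by $v_j(z_0)$ and letting $j\to\infty$ we obtain $-k\le aH+C$ on $D\cap U$. Since $k$ is unbounded near $p$, $a>0$. Thus $v_j/\dl_j$ converges to $W=-k/a$, and
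\begin{equation}\label{e:out}
W\le H+C\qquad\text{on }D\cap U.
\end{equation}
By (\ref{e:in}), $-W\in\cS_p$. It remains to prove that $u\le-W$ for every $u\in\cS_p$. Then $-W=\Om_p$ whatever the subsequence, and the theorem follows.
\par Replacing $u$ by $\max\{u,-W\}$, we may assume that $u\ge-W$. Near $p$ the estimates of Lemma \ref{L:ub} and (\ref{e:out}) differ by a term that can be as large as $H$. We overcome this by replacing $u$ with $-H$ at many different scales and averaging. For $r>0$ let
\[Q_r=\frac{r^2\sigma}{|z_1+r|^4},\qquad\varphi_r=-H+16(2b+M)Q_r-M,\]
where $M=1+\sup_{D\cap\bd U}W$. These functions are plurisubharmonic on $D\cap U_1$. Where $|z_1|=r$ we have $16Q_r\ge\sigma/|z_1|^2\ge1$, so $\varphi_r\ge u$ there by Lemma \ref{L:ub}. On $D\cap\bd U$ we have $Q_r\le Cr^2$, so $\varphi_r\le-W\le u$ there when $r$ is small. Hence for small $r$ the function
\[u_r=\begin{cases}\varphi_r&\text{on }D\cap U\cap\{|z_1|\le r\},\\ \max\{u,\varphi_r\}&\text{on }D\cap U\cap\{|z_1|>r\},\\ u&\text{on }D\sm U\end{cases}\]
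is plurisubharmonic on $D$. It satisfies $u_r\le CQ_r$ on $D\cap U$, and by (\ref{e:out}) the sum $u_r+W$ is bounded above near $p$.
\par Fix a small $r_0$ and let $\bar u_m$ be the average of the functions $u_r$ over $r=2^{-i}r_0$, $1\le i\le m$. Since $|z_1+r|\ge\max\{|z_1|,r\}$, the sum of the corresponding $Q_r$ is at most $C\sigma/|z_1|^2$, which is at most $CH$ by (b). Therefore $\bar u_m\le C_1H/m$ on $D\cap U$ with $C_1$ independent of $m$, and $\bar u_m<0$ on $D\sm U$.
\par Take $\chi\in C_0^\infty(U)$ equal to $1$ near $p$. For suitable constants the function $\Xi=-\chi H+C_2|z|^2-C_3$ is finite, negative and plurisubharmonic on $D$, and $\Xi\le-H$ on $D\cap U$. Then
\[\varphi=\bar u_m+\frac{C_1}m\,\Xi+\frac1m\log\frac{|z-p|}{\diam D}\]
is a negative plurisubharmonic function on $D$, and $\varphi+W\to-\infty$ at $p$. At all other boundary points $W\to0$. Since $-W$ is maximal, the comparison principle gives $\varphi\le-W$. Outside $U\cap\{|z_1|\le r_0\}$ we have $\bar u_m\ge u$. Letting $m\to\infty$ and then $r_0\to0$, we get $u\le-W$.
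\end{proof}

\begin{Corollary}\label{C:e}
Let $D$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, or a bounded domain with a defining function $|f_1|^2+\dots+|f_N|^2-1$, where the $f_j$ are holomorphic near $\ovr D$. Then $\pi:\wtl D\to\ovr D$ is a homeomorphism, $\pi^{-1}(p)=\{\Om_p/\|\Om_p\|\}$ for $p\in\bd D$, and $\Om_p(z)$ is jointly continuous for $p\in\bd D$ and $z\in\ovr D\sm\{p\}$.
\end{Corollary}
\begin{proof}
In the first case Lemma \ref{L:ws} applies with $\Lambda$ the identity. In the second case the boundary is compact and real analytic, so $D$ is H\"older regular by Theorem \ref{T:ft}. The boundary contains no complex curves, so Lemma \ref{L:ws} applies with $\Lambda=(f_1,\dots,f_N)$. By Theorem \ref{T:pk}, $\pi$ is a continuous bijection of compact spaces. Joint continuity follows from the uniform convergence in that theorem.
\end{proof}

\section{Examples}
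\par The subharmonic polynomial
\[P(\zeta)=|\zeta|^6+\tfrac32|\zeta|^2\re\zeta^4\]
comes from Forn{\ae}ss's version \cite{F} of the Kohn--Nirenberg example \cite{KN}. In $\aC^2$ let
\[M=\{\re z_1>P(z_2)\},\qquad D=\{\rho<0\},\qquad\rho=-\re z_1+|z_1|^2+P(z_2)+|z_2|^8.\]
The function $\rho$ is plurisubharmonic. If $\rho=0$ and $\bd\rho/\bd z_1=0$, then $P+|z_2|^8=1/4$, and the radial derivative in $z_2$ is positive. So $D$ is a bounded pseudoconvex domain with real analytic boundary, and Theorems \ref{T:h} and \ref{T:pc} apply to it. The dilations $T_r(z)=(rz_1,r^{1/6}z_2)$ preserve $M$, and $T_r^{-1}D$ increases to $M$ as $r\to0$.
\par For a plurisuperharmonic function $V\ge0$ on $M$ let
\[a(V)=\lim_{\kappa\to0}\ \liminf_{r\to0}\ \inf_{|z_2|\le\kappa r^{1/6}}rV(r,z_2).\]

\begin{Lemma}\label{L:np}
If $V\not\equiv\infty$, then $a(V)=0$.
\end{Lemma}
\begin{proof}
Since $P(\zeta)\le3|\zeta|^6$, the curve $z_2=\lm z_1^{1/3}$ lies in $M$ over $\{\re(1/z_1)>3|\lm|^6\}$. Lemma \ref{L:pl} on these curves gives
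\begin{equation}\label{e:egg}
V(z)\ge a(V)\,\frac{\re z_1-3|z_2|^6}{|z_1|^2}\qquad\text{when }\re z_1>3|z_2|^6.
\end{equation}
In particular $a(V)<\infty$. Suppose that $a(V)>0$ and normalize so that $a(V)=1$. The constants below are absolute.
\par For $|\beta|\le1/20$ consider the curve $z_2=\frac12e^{i\beta}z_1^{1/2}$ over the set $\re z_1\ge0$, $0<|z_1|\le1$. With $\theta=\arg z_1$ we have on it
\[P(z_2)=\tfrac1{64}|z_1|^3\left(1+\tfrac32\cos(2\theta+4\beta)\right).\]
If $|\theta|\ge\pi/2-1/10$, then $P(z_2)\le-|z_1|^3/256$. Otherwise $\re z_1>0.09|z_1|>P(z_2)$. So the curve lies in $M$.
\par Let $(iy,z_2)$ be a point of the curve. The function $V(\cdot,z_2)$ is superharmonic on the half-plane $\{\re z_1>P(z_2)\}$, and by (\ref{e:egg}) it is at least $c/|y|$ on the disk with center $|y|$ and radius $|y|/2$. Comparing it with the Green function of this half-plane with pole at $|y|$, we get
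\[V(iy,z_2)\ge c\,|P(z_2)|/y^2\ge c|y|.\]
By Lemma \ref{L:pl} the superharmonic function $V(z_1,\frac12e^{i\beta}z_1^{1/2})-\re(1/z_1-z_1)$ is non-negative on the half-disk, and we have just shown that it is at least $c|y|$ on the diameter. For small $t>0$ the harmonic measure of the half-disk at $t$ has density at least $ct/y^2$ on $t\le|y|\le1/2$. Hence
\[V(t,\tfrac12e^{i\beta}t^{1/2})\ge\frac1t-t+c\,t\log\frac1t,\qquad|\beta|\le\frac1{20}.\]
For all other $\beta$ the left side is at least $1/t-t$ by (\ref{e:egg}). Fix $t$ so small that the mean of these lower bounds over $\beta$ exceeds $1/t$. By the Poisson formula in $z_2$ there is $c_0>0$ such that $tV(t,z_2)\ge1+c_0$ for $|z_2|\le c_0$.
\par The same holds, with the same $t$ and $c_0$, for all the functions $sV\circ T_s$, $s>0$, because $a(sV\circ T_s)=1$. Thus $a(V)\ge1+c_0$, a contradiction.
\end{proof}

\par Let $z_0=(1/2,0)$ and $K_s=\{(\zeta,\lm\zeta):\,|\zeta-s|<s/2,\ |\lm|<s^{-5/6}/4\}$, so that $K_s=T_sK_1$. For $s\le1/4$ and $|\lm|\le s^{-5/6}/4$ we have
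\begin{equation}\label{e:ld}
\rho(\zeta,\lm\zeta)\le-\re\zeta+\Big(1+\frac1{64s}\Big)|\zeta|^2\le-\frac{\re\zeta}3\qquad\text{when }|\zeta-s|<s.
\end{equation}
So these disks lie in $D$, and $K_s$ is relatively compact in $D$.

\begin{Theorem}\label{T:an}
There are $\alpha<1$ and $C$ such that $\inf_{K_r}V\le Cr^{-\alpha}V(z_0)$ for all small $r$ and all plurisuperharmonic functions $V\ge0$ on $D$.
\end{Theorem}
\begin{proof}
Let $m(r)=\inf_{K_r}V$. If $r\le s\le1/4$, each disk in (\ref{e:ld}) lies in $K_r$ over $|\zeta-r|<r/2$. Comparing $V$ with the Green function of the disk with pole at $r$, we get
\begin{equation}\label{e:mo}
s\,m(s)\ge c\,r\,m(r).
\end{equation}
\par We claim that there are $L>2$ and $r_0\le1/4$, independent of $V$, such that $L\,m(Lr)\ge2m(r)$ whenever $Lr\le r_0$. Otherwise there are $V_j$ and $r_j$ with $s_j=jr_j\le1/j$ and $j\,m_j(s_j)<2m_j(r_j)$. The functions
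\[\wtl V_j=\frac{j}{m_j(r_j)}\,V_j\circ T_{s_j}\]
are defined on domains exhausting $M$, and $\inf_{K_1}\wtl V_j<2$. So a subsequence converges in $L^1_{loc}(M)$ to a plurisuperharmonic function $\wtl V\not\equiv\infty$. By (\ref{e:mo}), $\wtl V_j\ge c/s$ on $K_s$ for $1/j\le s\le1$. Since $K_s$ is open, $\wtl V\ge c/s$ on $K_s$ for all $s\le1$. Thus $a(\wtl V)>0$, contrary to Lemma \ref{L:np}.
\par Iterating the claim and using (\ref{e:mo}) once, we get $m(r)\le Cr^{-\alpha}m(r_0)$ with $\alpha=1-\log2/\log L$. Finally, $m(r_0)\le CV(z_0)$ by Lemma \ref{L:ch}.
\end{proof}

\begin{Example}
Let $w=(r,0)$, so that $\dl(w)=r$ for small $r$. The domains $T_r^{-1}D$ contain a fixed domain in which $K_1$ is relatively compact. By monotonicity $v_w\ge c$ on $K_r$, and Theorem \ref{T:an} gives
\[|g_D(z_0,w)|\ge c\,\dl(w)^\alpha.\]
On the other hand, Lemma \ref{L:gl} gives $g_D(\cdot,z_0)\ge C\rho$ outside a small ball around $z_0$, so
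\[|g_D(w,z_0)|\le C\dl(w).\]
Hence the quotient $g_D(z,w)/g_D(w,z)$ is unbounded on a real analytic pseudoconvex domain.
\par Moreover, $\cS_0$ is empty. Indeed, if $u\in\cS_0$, then Lemma \ref{L:pl} on the disks (\ref{e:ld}) gives $-u\ge1/(3s)$ on $K_s$. This contradicts Theorem \ref{T:an}, in which $z_0$ can be replaced by any point where $u$ is finite. So at the origin there is no Poisson kernel, although Theorem \ref{T:pc} provides a maximal Martin kernel.
\end{Example}

\begin{Example}
For small $\eps>0$ the domains $D_\eps=\{\rho+\eps|z_2|^2<0\}$ are strongly pseudoconvex and real analytic, and they increase to $D$ as $\eps\to0$. Let $\Om^\eps$ be the Poisson kernel of $D_\eps$ at the origin and let $w_r=(r,0)$. By Theorem \ref{T:pk}
\[\Om^\eps(z_0)=\lim_{r\to0}\frac{g_{D_\eps}(z_0,w_r)}r.\]
For fixed $s$ the disks (\ref{e:ld}) lie in $D_\eps$ when $\eps$ is small, and then $-\Om^\eps\ge1/(3s)$ on $K_s$. If $\Om^\eps(z_0)$ stayed bounded along a sequence $\eps\to0$, an $L^1_{loc}$ limit of $-\Om^\eps$ would contradict Theorem \ref{T:an}. So $\Om^\eps(z_0)\to-\infty$.
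\par As in the previous example, $|g_{D_\eps}(w_r,z_0)|\le Cr$ with $C$ independent of $\eps$. Hence for small $\eps$ the value $\Om^\eps(z_0)$ is not the inner normal derivative at the origin of the Green function with pole at $z_0$. In \cite{BST} these two quantities are shown to agree when the Green function is symmetric. Without symmetry their ratio can be arbitrarily large, and it is the limit in the pole that gives $\Om_p$.
\end{Example}

\end{document}
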